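\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\parskip=\medskipamount
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{A gap theorem for K\"ahler--Einstein metrics of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: 32Q20, 53C55, 53C24}

\begin{abstract}
We show that a compact K\"ahler--Einstein manifold of dimension $n\ge 2$ with $c_1<0$ and nonpositive sectional curvature is either covered by the polydisc or satisfies $(c_1^2-2c_2)\cdot K^{n-2}\ge \delta\, K^n$, where $\delta>0$ depends only on $n$. For surfaces, the signature is therefore either zero or at least a universal positive multiple of the Euler characteristic.
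\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold $M$ with ample canonical bundle $K_M$ has a unique K\"ahler metric $g$ with $\Ric\, g=-g$, by the theorem of Aubin and Yau. It is a basic problem to decide for which $M$ the sectional curvature of $g$ is negative, or at least nonpositive. This article is concerned with the restrictions that this imposes on Chern numbers. If $M$ has dimension $n\ge2$, put
\[\eta(M)=\frac{(c_1^2-2c_2)\cdot K_M^{n-2}}{K_M^n}.\]
The Miyaoka--Yau inequality \cite{Y77} reads $\eta(M)\le \frac1{n+1}$, with equality exactly for quotients of the ball. Quotients of the polydisc have $\eta(M)=0$.

Siu and Yang \cite{SY81} conjectured that a compact K\"ahler--Einstein surface of negative sectional curvature is a ball quotient, which would have left only one value for $\eta$. Guenancia and Hamenst\"adt \cite{GH25} constructed counterexamples in every dimension, using branched covers due to Stover and Toledo \cite{ST22}. On their examples $\eta$ takes values arbitrarily close to $\frac1{n+1}$. In view of these examples, LeBrun \cite{L26} asked whether negativity of the K\"ahler--Einstein metric of a surface is equivalent to closeness to the Miyaoka--Yau line. Closeness is not sufficient, see for instance \cite{BG26}. As for necessity, Zheng \cite{Z95} showed that nonpositively curved K\"ahler surfaces satisfy $c_1^2\ge 2c_2$. No pointwise argument can improve the constant $2$, even in strictly negative curvature, because the curvature tensor of the bidisc is a limit of negatively curved K\"ahler--Einstein curvature tensors.

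Our main result shows that there is nevertheless a uniform improvement, in all dimensions.

\begin{theo}
For every $n\ge2$ there is a number $\delta(n)>0$ with the following property. Let $M$ be a compact connected K\"ahler--Einstein manifold of dimension $n$ with negative Einstein constant and nonpositive sectional curvature. Then either the universal covering of $M$ is the polydisc, or
\[(c_1^2-2c_2)\cdot K_M^{n-2}\ \ge\ \delta(n)\,K_M^n .\]
\end{theo}

Thus the Chern slopes $c_1^2/c_2$ of nonpositively curved K\"ahler--Einstein surfaces of general type lie in $\{2\}\cup[2+\delta,3]$ for a universal $\delta>0$. The ball is not isolated in this geography, but the bidisc is.

We prove a more precise statement. Let $\rho(x)$ be the distance from the curvature tensor at $x\in M$ to the unitary orbit of the curvature tensor of the polydisc. If $M$ is as in the theorem and is not covered by the polydisc, then $\rho$ vanishes nowhere, and
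\begin{equation}\label{tail}
\vol\{\rho\le\varepsilon\}\le C\varepsilon^{\gamma}\,\vol(M)\quad\text{for all }\varepsilon>0,
\end{equation}
where $C,\gamma>0$ depend only on $n$. The metrics of \cite{GH25}, like the real Einstein metrics of Fine and Premoselli \cite{FP20}, are nearly locally symmetric on most of their volume. By \eqref{tail}, no construction with this feature, whatever its topology, can start from the polydisc and produce new nonpositively curved K\"ahler--Einstein manifolds.

The constant $\delta(n)$ comes from a compactness argument and is not explicit. So the theorem gives only a weak form of the necessity in LeBrun's question, and it does not determine the smallest slope above $2$. We do not know whether the gap persists for K\"ahler metrics which are not Einstein. The results also have no bearing on the question, discussed in \cite{GH25}, of whether the universal coverings are bounded domains.

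\noindent
{\bf Relation to earlier work.}
The inequality $(c_1^2-2c_2)\cdot[\omega]^{n-2}\ge0$, which we prove for all K\"ahler metrics of nonpositive sectional curvature, extends Zheng's inequality to higher dimensions. Other reverse forms of Yau's inequality were studied by Du \cite{D24}. Stadler \cite{St15} showed that certain branched covers of products of curves carry no nonpositively curved Riemannian metric. His obstruction comes from tori in the manifold, whereas our manifolds need not contain any flat. For the same reason the rank rigidity theorem \cite{B85,BS87} does not apply. Our passage to a random limit follows the idea of Benjamini--Schramm convergence, see \cite{AB22}, except that we retain the normalized first order deviation from the limit. The final contradiction is modeled on the fact that a complete manifold of finite volume has no nonconstant convex function \cite{BO69}.

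\noindent
{\bf Strategy of proof.}

\emph{Step 1. A pointwise inequality.}
We show that the Chern--Weil integrand of $\eta$ is nonnegative and vanishes exactly where $\rho=0$. It remains to bound the volume of the region where $\rho$ is small.

\emph{Step 2. A Harnack inequality.}
In this region the tangent bundle splits canonically into complex lines. Nonpositivity implies that the bisectional curvatures between these lines control $\rho$. It follows that $\rho$ satisfies a Harnack inequality, so we can divide by $\rho$ and linearize.

\emph{Step 3. A Liouville theorem.}
On each flat of the polydisc, the linearized sectional curvature is a divergence, and it has a sign. We show that no such linear datum can be stationary up to scale under ${\rm PSL}(2,\R)^n$. Averaging along a geodesic in one factor produces functions which are monotone along the geodesics of the other factors. The Mautner phenomenon forces these functions to vanish.

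\emph{Step 4. Passing to the limit.}
If \eqref{tail} fails, then some sublevel sets of $\rho$ are almost invariant under the natural flows on the frame bundle. They produce a stationary datum, which contradicts Step 3.

\section{A reverse Miyaoka--Yau inequality}\label{sec:pointwise}

Let $(M,g,J)$ be a K\"ahler manifold. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and put
\[Q(X,Y,Z,W)=-g(R(X,Y)Z,W),\]
extended complex linearly. In a unitary basis $e_1,\dots,e_n$ of $T^{1,0}M$, the components $Q_{i\bar jk\bar l}=Q(e_i,\bar e_j,e_k,\bar e_l)$ satisfy
\[Q_{i\bar jk\bar l}=Q_{k\bar ji\bar l}=Q_{i\bar lk\bar j}=\overline{Q_{j\bar il\bar k}}.\]
Let $\mathcal K$ be the real vector space of tensors on $\C^n$ with these symmetries, with norm $|Q|^2=\sum|Q_{i\bar jk\bar l}|^2$. The contraction $r(Q)_{i\bar j}=\sum_kQ_{i\bar jk\bar k}$ is minus the Ricci tensor, so $\Ric\,g=-g$ means $r(Q)={\rm Id}$.

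For real vectors $X=u+\bar u$ and $Y=v+\bar v$ one has
\begin{equation}\label{sectional}
Q(X,Y,Y,X)=2Q(u,\bar u,v,\bar v)-2\,{\rm Re}\,Q(u,\bar v,u,\bar v).
\end{equation}
Varying the phase of $u$, we see that the sectional curvature is nonpositive if and only if
\begin{equation}\label{nonpos}
|Q(u,\bar v,u,\bar v)|\le Q(u,\bar u,v,\bar v)\quad\text{for all }u,v\in\C^n .
\end{equation}
The polydisc whose factors have Gauss curvature $-1$ has the tensor $Q^0$ with $Q^0_{i\bar ii\bar i}=1$ and all other components zero. Let $\mathcal O\subset\mathcal K$ be its ${\rm U}(n)$-orbit, and let $\rho(Q)={\rm dist}(Q,\mathcal O)$.

\begin{proposition}\label{pointwise}
If $Q\in\mathcal K$ satisfies \eqref{nonpos}, then $|Q|^2\le|r(Q)|^2$. If moreover $r(Q)={\rm Id}$, then equality holds if and only if $Q\in\mathcal O$.
\end{proposition}

\begin{proof}
For $u\in\C^n$ consider the matrices
\[A_u=\big(Q(u,\bar u,e_k,\bar e_l)\big)_{k,l},\qquad T_u=\big(Q(u,\bar e_k,u,\bar e_l)\big)_{k,l}.\]
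The first is Hermitian and positive semidefinite, and the second is symmetric. Their Hilbert--Schmidt norms do not depend on the unitary basis. By Takagi's factorization we can choose the basis so that $T_u$ is diagonal, and then \eqref{nonpos} gives
\begin{equation}\label{takagi}
|T_u|^2=\sum_k|Q(u,\bar e_k,u,\bar e_k)|^2\le\sum_kQ(u,\bar u,e_k,\bar e_k)^2\le|A_u|^2 .
\end{equation}
If $u$ is a standard complex Gaussian vector, the mean of $u_iu_k\bar u_j\bar u_l$ is $\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$. Hence the means of $|T_u|^2$ and $|A_u|^2$ are $2|Q|^2$ and $|Q|^2+|r(Q)|^2$. This proves the inequality.

Clearly $|Q^0|^2=n$. Conversely, assume that $r(Q)={\rm Id}$ and $|Q|^2=n$. Then \eqref{takagi} is an equality for every $u$. Put $H(u)=Q(u,\bar u,u,\bar u)$.

\noindent{\bf Claim.} $H(u)=|A_u|^2$ for all $u$.

\noindent\emph{Proof of the claim.}
In the basis used in \eqref{takagi}, the matrix $A_u$ is diagonal, and its entries are the moduli of those of $T_u$. Therefore
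\[\sum_l|Q(u,\bar u,v,\bar e_l)|^2=\sum_l|Q(u,\bar v,u,\bar e_l)|^2\]
for all $u,v$, and this identity holds in any unitary basis. Apply the operator $\sum_p\partial^2/\partial u_p\partial\bar u_p$. Since $r(Q)={\rm Id}$, we obtain
\begin{multline*}
2Q(u,\bar u,v,\bar v)+\sum_{p,l}|Q(e_p,\bar u,v,\bar e_l)|^2+\sum_{p,l}|Q(u,\bar e_p,v,\bar e_l)|^2\\
=4\sum_{p,l}|Q(e_p,\bar v,u,\bar e_l)|^2 .
\end{multline*}
For $v=u$ this reads $2H(u)+|A_u|^2+|T_u|^2=4|A_u|^2$, and $|T_u|=|A_u|$.
\hfill$\blacksquare$

Now let $u$ maximize $H$ on the unit sphere, and write $h=H(u)$. As $A_u$ has trace one, the claim gives $h>0$. Let $v$ be a unit vector orthogonal to $u$. The first variation of $H$ yields $Q(u,\bar u,u,\bar v)=0$. Averaging $H(u+tv)\le h(1+|t|^2)^2$ over the phase of $t$ and comparing the coefficients of $|t|^2$ yields $Q(u,\bar u,v,\bar v)\le h/2$. Thus $A_u$ has the eigenvalue $h$, and its other eigenvalues lie in $[0,h/2]$ and add up to $1-h$. By the claim,
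\[h\le h^2+\tfrac h2(1-h).\]
This forces $h=1$, and so $Q(u,\bar u,v,\bar v)=0$ for all $v\perp u$.

For such $v$, the vector $u$ lies in the kernel of the semidefinite form $A_v$, and $Q(u,\bar v,u,\bar v)=0$ by \eqref{nonpos}. Polarizing in $v$, we find
\[Q(u,\bar x,v,\bar w)=Q(u,\bar v,u,\bar w)=0\quad\text{for }v,w\perp u,\ x\in\C^n .\]
Together with $Q(u,\bar u,u,\bar v)=0$, this shows that $Q$ is the direct sum of its restrictions to $\C u$ and $u^\perp$. The latter satisfies the same assumptions in dimension $n-1$. By induction, $Q\in\mathcal O$.
\end{proof}

The Chern forms of a K\"ahler metric $\omega$ satisfy the standard identities
\begin{align*}
(c_1^2-2c_2)\wedge\omega^{n-2}&=\kappa_n\big(|r(Q)|^2-|Q|^2\big)\,\omega^n,\\
c_1^2\wedge\omega^{n-2}&=\kappa_n\big(({\rm tr}\,r(Q))^2-|r(Q)|^2\big)\,\omega^n
\end{align*}
with the same constant $\kappa_n>0$, see \cite[Chapter 2]{Be87}. We deduce the following.

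\begin{corollary}\label{reverse}
A compact K\"ahler manifold $(M,\omega)$ of nonpositive sectional curvature satisfies $(c_1^2-2c_2)\cdot[\omega]^{n-2}\ge0$. If $\Ric\,g=-g$, then
\begin{equation}\label{eta}
\eta(M)=\frac1{n(n-1)\vol(M)}\int_M\big(n-|Q|^2\big),
\end{equation}
where the integrand is nonnegative and vanishes exactly on $\{\rho=0\}$.
\end{corollary}

\section{Metrics close to the polydisc}\label{sec:thin}

From now on, $(M,g)$ is a compact connected K\"ahler manifold with $\Ric\,g=-g$ and nonpositive sectional curvature. Its curvature tensors belong to
\[\mathcal C=\{Q\in\mathcal K\mid r(Q)={\rm Id}\text{ and \eqref{nonpos} holds}\},\]
which is compact by Proposition \ref{pointwise}. Constants denoted by $C$ depend only on $n$, and those denoted by $C_m$ depend only on $n$ and $m$.

\subsection{The canonical splitting}
Choose $\rho_0>0$ so that the nearest point projection $\pi$ onto the compact submanifold $\mathcal O$ is smooth on $\{\rho<2\rho_0\}\subset\mathcal K$. It is ${\rm U}(n)$-equivariant. For $\rho(Q)<\rho_0$ write
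\[Q=\pi(Q)+S,\qquad |S|=\rho(Q).\]
A unitary basis is \emph{adapted} if $\pi(Q)$ has the components of $Q^0$ in it. The unit vectors which maximize $Q^0(u,\bar u,u,\bar u)=\sum|u_i|^4$ are those on the coordinate axes. Hence adapted bases are unique up to phases and order. In such a basis put
\[c_{ij}=Q_{i\bar ij\bar j}=S_{i\bar ij\bar j}\quad(i\ne j),\qquad c=\sum_{i<j}c_{ij}.\]
Then $c$ is a smooth ${\rm U}(n)$-invariant function of $Q$.

The tangent space of $\mathcal O$ at $Q^0$ consists of the tensors $a\cdot Q^0$ with $a\in\mathfrak u(n)$. A component of $a\cdot Q^0$ vanishes unless exactly three of its four indices agree. If $ae_j=\sum_ia_{ij}e_i$, then
\begin{equation}\label{tangent}
(a\cdot Q^0)_{j\bar ii\bar i}=-a_{ij},\qquad (a\cdot Q^0)_{j\bar ij\bar j}=a_{ij}\qquad(i\neq j).
\end{equation}

\begin{lemma}\label{control}
If $Q\in\mathcal C$ and $\rho(Q)<\rho_0$, then $C^{-1}\rho\le c\le C\rho$.
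\end{lemma}

\begin{proof}
The upper bound is clear. For the lower bound, use an adapted basis. Let $I\subset\{1,\dots,n\}$, and let $u$ and $v$ be unit vectors supported on $I$ and on its complement. Then $Q^0(u,\bar u,v,\bar v)=Q^0(u,\bar v,u,\bar v)=0$, so $S$ satisfies \eqref{nonpos} on all such pairs. Complete $u$ and $v$ to unitary bases of the two coordinate subspaces and take the trace over both. This gives
\[|S(u,\bar v,u,\bar v)|\le S(u,\bar u,v,\bar v)\le\sum_{i\in I,\,j\notin I}c_{ij}\le c .\]
By polarization and the symmetries of $S$, every component whose four indices can be divided into two pairs with no value in common is at most $Cc$ in modulus. This covers all components in which no index occurs three times or more.

Since $S$ is normal to $\mathcal O$, formula \eqref{tangent} gives $S_{j\bar ii\bar i}=S_{j\bar ij\bar j}$ for $i\ne j$. Since $r(S)=0$, it follows that
\[2S_{j\bar ii\bar i}=-\sum_{k\ne i,j}S_{j\bar ik\bar k},\qquad S_{i\bar ii\bar i}=-\sum_{k\ne i}c_{ik}.\]
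This bounds the remaining components.
\end{proof}

On the open set $\{\rho<\rho_0\}\subset M$ we obtain tensor fields $\pi(Q)$ and $S$, a function $c$, and an unordered splitting of $TM$ into orthogonal complex lines. Write
\[\nabla=D+\alpha,\]
where $D$ is the unitary connection obtained by projecting $\nabla$ to the lines. In a local adapted frame, $\alpha$ has zero diagonal, and its other entries are $\alpha_{ij}(X)=g(\nabla_Xe_j,\bar e_i)$.

\begin{lemma}\label{bianchi}
In adapted frames, the components of $\alpha$ and of $\nabla Q$ are linear combinations, with universal coefficients, of the components of $\nabla S$.
\end{lemma}

\begin{proof}
We have $\nabla_X\pi(Q)=\alpha(X)\cdot\pi(Q)$, so it suffices to consider $\alpha$. By the second Bianchi identity, $\nabla_mQ_{j\bar ik\bar l}$ is symmetric in $m,j,k$. Let $j\neq i$. Using \eqref{tangent} and the sentence preceding it, we get
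\begin{align*}
\alpha_{ij}(e_m)&=\nabla_mS_{j\bar ii\bar i}-\nabla_iS_{j\bar im\bar i}\qquad(m\ne i),\\
\alpha_{ij}(e_i)&=\nabla_iS_{j\bar ii\bar i}-\nabla_jS_{i\bar ii\bar i}.
\end{align*}
Finally, $\alpha_{ij}(\bar e_m)=-\overline{\alpha_{ji}(e_m)}$.
\end{proof}

\subsection{The Harnack inequality}
Put $\rho_1=\rho_0/2$.

\begin{proposition}\label{harnack}
For all $m\ge0$ we have $|\nabla^mS|\le C_m\,\rho$ on $\{\rho\le\rho_1\}$.
\end{proposition}

\begin{proof}
We work on the universal covering. It is an Einstein manifold with $|Q|^2\le n$ and infinite injectivity radius. Hence, on balls of a uniform radius, it has harmonic coordinates in which the metric, its inverse and all their derivatives are uniformly bounded (see \cite{JK82} and \cite[Chapter 5]{Be87}). In particular $|\nabla^mQ|\le C_m$.

Let $\rho(x)\le\rho_1$, and let $B_s$ be the ball of radius $s$ about $x$. There is $s=s(n)>0$ such that $B_{3s}$ lies in a harmonic chart and in $\{\rho<\rho_0\}$, and carries an adapted frame with uniformly bounded derivatives of each order. The derivatives of $S$ and $c$ are uniformly bounded on $B_{3s}$ as well.

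\noindent{\bf Claim.} $|\nabla S|^2\le Cc$ on $B_{2s}$.

\noindent\emph{Proof of the claim.}
Let $f$ be a real component of $S$ in the chart. By Lemma \ref{control} there is a constant $C'$ such that both functions $h=C'c\pm f$ are nonnegative. Their Hessians are bounded, so Taylor's formula gives $0\le h-t|dh|+Ct^2$ on $B_{2s}$ for $0<t<s$. Optimizing in $t$ yields Glaeser's inequality $|dh|^2\le Ch$. Hence $|df|^2\le Cc$, and the claim follows.
\hfill$\blacksquare$

By the Lichnerowicz formula, the curvature of an Einstein metric satisfies $\Delta Q=\mathcal P(Q)$, where $\Delta={\rm tr}\,\nabla^2$ and $\mathcal P$ is a universal equivariant polynomial of degree two. The curvature of the polydisc is parallel, so $\mathcal P$ vanishes on $\mathcal O$. Thus $\mathcal P(Q)=\mathcal P(Q)-\mathcal P(\pi(Q))$ can be written as an expression linear in $S$ whose coefficients are polynomials in $Q$ and $\pi(Q)$. For any smooth equivariant map $\Psi$ defined near $\mathcal O$, the chain rule gives
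\begin{equation}\label{chain}
\Delta\Psi(Q)=d\Psi(\mathcal P(Q))+{\rm tr}\,d^2\Psi(\nabla Q,\nabla Q).
\end{equation}

Apply \eqref{chain} to $\Psi=c$. Lemmas \ref{control} and \ref{bianchi} and the claim show that $|\Delta c|\le Cc$ on $B_{2s}$. So $c$ is a nonnegative solution of an equation $\Delta c=Wc$ with $|W|\le C$. The Harnack inequality \cite[Theorem 8.20]{GT01} yields $\sup_{B_s}c\le Cc(x)$, and hence $\sup_{B_s}|S|\le C\rho(x)$.

Next apply \eqref{chain} to $\Psi=S$. By Lemma \ref{bianchi}, the result can be read as a homogeneous linear system $\Delta S=L_0S+L_1\nabla S$ whose coefficients have uniformly bounded derivatives of each order. Interior estimates give $|\nabla^mS|(x)\le C_m\sup_{B_s}|S|$, which completes the proof.
\end{proof}

\begin{corollary}\label{dichotomy}
If $M$ is not covered by the polydisc, then $\rho>0$ everywhere, and $|d\log\rho|\le C$ on $\{\rho<\rho_1\}$.
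\end{corollary}

\begin{proof}
We have $|\nabla S|\le C|S|$ on $\{\rho<\rho_1\}$. This bounds $d\log\rho$ and shows that the zero set of $\rho$ is open and closed. If $\rho\equiv0$, then $\alpha=0$ by Lemma \ref{bianchi}. The splitting is then parallel, and by de Rham's theorem the universal covering is a product of $n$ discs.
\end{proof}

\subsection{The bundle of adapted frames}
Assume that $M$ is not covered by the polydisc, and let $P$ be the bundle of adapted frames over $\{\rho<\rho_1\}$. Write the vectors of a frame as $e_i=(x_i-\sqrt{-1}\,y_i)/\sqrt2$ with $y_i=Jx_i$. Let $X_i,Y_i$ be the $D$-horizontal lifts of $x_i,y_i$, and let $V_i$ generate the rotation of the pair $(x_i,y_i)$, with period $2\pi$. We call these $3n$ vector fields on $P$ the \emph{basic fields}. They trivialize $TP$ and so define a volume on $P$, which projects to a constant multiple of the Riemannian volume. Denote by $w_i$ the time $\pi/2$ map of $V_i$, acting on the right.

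Let $G={\rm PSL}(2,\R)$, viewed as the unit tangent bundle of the disc. For the polydisc itself, each component of the bundle of adapted frames is the group $G^n$, and the basic fields are left invariant. We use the same letters for them. In the $i$-th factor, $X_i$ generates the geodesic flow, and $w_i^2$ conjugates $\exp(tX_i)$ to $\exp(-tX_i)$.

For $i\ne j$ define functions on $P$ by
\[b_{ij}=g(\alpha(x_j)x_i,x_j),\qquad k_{ij}=Q(x_i,x_j,x_j,x_i).\]
Thus $k_{ij}\ge0$ is minus the sectional curvature of the plane spanned by $x_i$ and $x_j$. For a function $f$ on $P$, we write $f=O(\rho^q)$ if $|Z_1\cdots Z_mf|\le C_m\rho^q$ for all $m\ge0$ and all basic fields $Z_1,\dots,Z_m$.

\begin{lemma}\label{frames}
\begin{enumerate}
\item The functions $b_{ij},c_{ij},k_{ij}$ are $O(\rho)$.
\item The structure functions of the basic fields differ from the structure constants of $G^n$ by $O(\rho)$. The divergence of each basic field is $O(\rho)$.
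\item $k_{ij}(p)+k_{ij}(pw_i)=c_{ij}(p)$ and $b_{ij}(pw_i^2)=-b_{ij}(p)$.
\item $k_{ij}=X_ib_{ij}+X_jb_{ji}+O(\rho^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the components of a tensor along a horizontal basic field amounts to applying $D=\nabla-\alpha$, while the $V_i$ act on them by constant linear maps. By Proposition \ref{harnack}, Lemma \ref{bianchi} and induction on the number of derivatives, the components of $S$ and of $\alpha$ are therefore $O(\rho)$. By \eqref{sectional},
\[k_{ij}=\tfrac12\big(S_{i\bar ij\bar j}-{\rm Re}\,S_{i\bar ji\bar j}\big).\]
This gives (1) and the first identity in (3). The second holds because $w_i^2$ replaces $x_i$ by $-x_i$ and fixes $x_j$.

The torsion $T^D$ of $D$ is linear in $\alpha$, and the curvature $R^D$ of $D$ satisfies
\begin{equation}\label{curvD}
R(\xi,\zeta)=R^D(\xi,\zeta)+(D_\xi\alpha)(\zeta)-(D_\zeta\alpha)(\xi)+\alpha(T^D(\xi,\zeta))+[\alpha(\xi),\alpha(\zeta)].
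\end{equation}
So the components of $T^D$ and $R^D$ differ from those for the polydisc by $O(\rho)$. They determine the brackets of the horizontal basic fields, and the brackets involving some $V_i$ are the same as in $G^n$. Since $G^n$ is unimodular, (2) follows.

For (4), take $\xi=x_i$ and $\zeta=x_j$ in \eqref{curvD}, apply both sides to $x_j$, and pair with $x_i$. The left side gives $-k_{ij}$. The term $R^D$ contributes nothing because $D$ preserves the splitting. The next two terms give $-X_ib_{ij}$ and $-X_jb_{ji}$, and the last two are quadratic in $\alpha$.
\end{proof}

\section{A Liouville theorem on products of hyperbolic planes}\label{sec:liouville}

In this section we study the linear system obtained from Lemma \ref{frames} by dropping the error term. Fix a sequence of positive numbers $(C_m)_{m\ge0}$ and a finite set $I$ with $|I|\ge2$. Consider families
\[F=(b_{ij},c_{ij},k_{ij})_{i,j\in I,\ i\ne j}\]
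of smooth real functions on $G^I$ with $c_{ij}=c_{ji}$ and $k_{ij}\ge0$, and put $c=\frac12\sum_{i\ne j}c_{ij}$. Let $\mathcal F_I$ be the set of those families for which $c(1)=1$ and the following conditions hold.
\begin{enumerate}
\item[(F1)] $|Z_1\cdots Z_mf|\le C_m\,c$ for every member $f$ of $F$, every $m\ge0$ and all basic fields $Z_1,\dots,Z_m$.
\item[(F2)] $k_{ij}(g)+k_{ij}(gw_i)=c_{ij}(g)$ and $b_{ij}(gw_i^2)=-b_{ij}(g)$ for all $g\in G^I$.
\item[(F3)] $k_{ij}=X_ib_{ij}+X_jb_{ji}$.
\end{enumerate}
By (F1), the function $c$ is positive, and $\log c$ is uniformly Lipschitz for a left invariant metric. Hence $\mathcal F_I$ is compact for the topology of locally uniform convergence, which agrees on $\mathcal F_I$ with the $C^\infty$ topology. The group $G^I$ acts continuously on $\mathcal F_I$ from the right by
\begin{equation}\label{action}
(F\cdot g)(h)=F(gh)/c(g).
\end{equation}

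\begin{theorem}\label{liouville}
There is no $G^I$-invariant Borel probability measure on $\mathcal F_I$.
\end{theorem}

We use the Mautner phenomenon \cite{M57}: in a continuous unitary representation of ${\rm PSL}(2,\R)$, a vector fixed by the diagonal subgroup is fixed by the whole group. In particular, if a continuous action of $G$ on a compact metric space preserves a probability measure, then a set which is invariant under the geodesic flow up to null sets is $G$-invariant up to null sets.

\begin{proof}[Proof of Theorem \ref{liouville}]
We argue by induction on $|I|$. Suppose that $\mu$ is an invariant probability measure on $\mathcal F_I$. Fix $j\in I$, and put $a_t=\exp(tX_j)$ and $I'=I\setminus\{j\}$.

\noindent{\bf Claim 1.} For $\mu$-almost every $F$,
\[\int_0^\infty c(a_t)\,dt=\int_{-\infty}^0c(a_t)\,dt=\infty .\]

\noindent\emph{Proof of Claim 1.}
Let $E_+$ and $E_-$ be the sets where the first and the second integral is finite. Both are invariant under $a_t$. We have $w_j^2a_t=a_{-t}w_j^2$, and $c(gw_j^2)/c(g)$ is bounded above and below by (F1). So $w_j^2$ exchanges $E_+$ and $E_-$. By the Mautner phenomenon, they both agree with $E=E_+\cap E_-$ up to null sets.

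For $F\in E$ put $\varphi(F)=\big(\int_\R c(a_t)\,dt\big)^{-1}$. Then $\varphi(F\cdot a_s)=c(a_s)\varphi(F)$, and hence $\int_\R\varphi(F\cdot a_s)\,ds=1$. Integrating over $E$ and using invariance gives
\[\mu(E)=\int_\R\Big(\int_E\varphi\,d\mu\Big)\,ds.\]
The right side is $0$ or $\infty$, so $\mu(E)=0$.
\hfill$\blacksquare$

For $T\ge1$ and $F\in\mathcal F_I$ define a family of functions on $G^{I'}$ by
\[F^T(h)=\frac1{N_T(F)}\int_0^TF(ha_t)\,dt,\qquad N_T(F)=\int_0^Tc(a_t)\,dt .\]
Its members are still indexed by the pairs of distinct elements of $I$. They satisfy $c_{il}=c_{li}$, $k_{il}\ge0$ and $c(1)=1$. They also satisfy (F1) for the basic fields of $G^{I'}$, condition (F2) for the pairs whose first index is in $I'$, and (F3) for the pairs with both indices in $I'$. The families with these properties form a compact space $\mathcal F'$ on which $G^{I'}$ acts by \eqref{action}. Since $a_t$ commutes with $G^{I'}$, the continuous map $F\mapsto F^T$ is equivariant. Let $\nu$ be a weak limit of the images of $\mu$ along a sequence $T\to\infty$. It is a $G^{I'}$-invariant probability measure on $\mathcal F'$.

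\noindent{\bf Claim 2.} For $i\in I'$, we have $k_{ij}=X_ib_{ij}$ on $G^{I'}$, $\nu$-almost surely.

\noindent\emph{Proof of Claim 2.}
By (F3) and (F1),
\[\big|k^T_{ij}(1)-X_ib^T_{ij}(1)\big|=\frac{|b_{ji}(a_T)-b_{ji}(1)|}{N_T(F)}\le C_0\,\frac{1+c(a_T)}{N_T(F)} .\]
The quotient $c(a_T)/N_T(F)$ is the value at $F\cdot a_T$ of the function $F\mapsto\big(\int_{-T}^0c(a_t)\,dt\big)^{-1}$. By invariance of $\mu$, the integral of the right side is therefore
\[C_0\int_{\mathcal F_I}\Big[\Big(\int_0^Tc(a_t)\,dt\Big)^{-1}+\Big(\int_{-T}^0c(a_t)\,dt\Big)^{-1}\Big]\,d\mu .\]
For $T\ge1$ the integrand is uniformly bounded by (F1), and it tends to zero almost everywhere by Claim 1. Hence $k_{ij}(1)=X_ib_{ij}(1)$ holds $\nu$-almost surely. By invariance of $\nu$, the identity almost surely holds on a countable dense subset of $G^{I'}$, and thus everywhere.
\hfill$\blacksquare$

\noindent{\bf Claim 3.} For $i\in I'$, we have $c_{ij}\equiv0$, $\nu$-almost surely.

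\noindent\emph{Proof of Claim 3.}
Let $A_\pm\subset\mathcal F'$ be the set where $\pm b_{ij}(1)>0$. Since $k_{ij}\ge0$, Claim 2 shows that $t\mapsto b_{ij}(\exp(tX_i))$ is almost surely nondecreasing. So for $t\geq0$ we have $A_+\cdot\exp(tX_i)\subset A_+$ up to a null set. The two sets have the same measure, and hence agree up to a null set. By the Mautner phenomenon, $A_+$ also agrees with $A_+\cdot w_i^2$ up to a null set. But by (F2) the latter set is $A_-$, which is disjoint from $A_+$. Therefore $\nu(A_+)=\nu(A_-)=0$. By invariance, $b_{ij}\equiv0$ almost surely. Then $k_{ij}\equiv0$ by Claim 2, and $c_{ij}\equiv0$ by (F2).
\hfill$\blacksquare$

If $|I|=2$, Claim 3 contradicts $c(1)=1$. If $|I|>2$, it shows that forgetting the members which involve the index $j$ almost surely does not change $c$. The image of $\nu$ is then a $G^{I'}$-invariant probability measure on $\mathcal F_{I'}$, which contradicts the induction hypothesis.
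\end{proof}

\section{The volume of the nearly split region}\label{sec:volume}

We now combine the two preceding sections.

\begin{theorem}\label{decay}
There are $\varepsilon_0,\theta\in(0,1)$, depending only on $n$, with the following property. Let $M$ be a compact connected K\"ahler manifold of dimension $n\geq2$ with $\Ric\,g=-g$ and nonpositive sectional curvature which is not covered by the polydisc. Then
\[\vol\{\rho\le\varepsilon/2\}\le(1-\theta)\,\vol\{\rho\le\varepsilon\}\quad\text{for }0<\varepsilon\le\varepsilon_0 .\]
\end{theorem}

\begin{proof}
Otherwise there are such manifolds $M_\ell$ and numbers $\varepsilon_\ell\to0$ with
\begin{equation}\label{folner}
\vol\{\rho\le\varepsilon_\ell/2\}>(1-1/\ell)\,\vol\{\rho\le\varepsilon_\ell\}.
\end{equation}
Let $P_\ell$ be the bundle of adapted frames of $M_\ell$, and let $\mu_\ell$ be the normalized volume on its compact subset $\{\rho\le\varepsilon_\ell\}$. By Lemma \ref{control} and part (1) of Lemma \ref{frames}, the functions $b_{ij},c_{ij},k_{ij}$ on $P_\ell$ satisfy the inequalities (F1) with constants $C_m$ independent of $\ell$. Let $\mathcal F=\mathcal F_{\{1,\dots,n\}}$ be defined with these constants. We shall construct an invariant probability measure on $\mathcal F$.

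By Corollary \ref{dichotomy}, the flows of the basic fields change $\log\rho$ at bounded speed. In particular, they exist for any prescribed time if $\rho$ is small enough at the starting point. Choose $t_0>0$ so that $\rho$ changes by a factor of at most $2$ in time $t_0$.

\noindent{\bf Claim 1.} If $\phi_t$ is the flow of a basic field and $|t|\le t_0$, then $(\phi_t)_*\mu_\ell-\mu_\ell\to0$ in total variation.

\noindent\emph{Proof of Claim 1.}
The image of $\{\rho\le\varepsilon_\ell\}$ under $\phi_t$ contains $\{\rho\le\varepsilon_\ell/2\}$. By part (2) of Lemma \ref{frames}, the Jacobian of $\phi_t$ on $\{\rho\le\varepsilon_\ell\}$ differs from $1$ by at most $C\varepsilon_\ell$. So both probability measures dominate the restriction of $(1-C\varepsilon_\ell)\mu_\ell$ to $\{\rho\le\varepsilon_\ell/2\}$. The mass of this restriction tends to one by \eqref{folner}.
\hfill$\blacksquare$

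Next we identify large pieces of $P_\ell$ with pieces of $G^n$. Let $H_i$ be a linear combination of $Y_i$ and $V_i$ which generates a horocycle flow in the $i$-th factor. The Iwasawa decomposition
\[g=\prod_{i=1}^n\exp(u_iH_i)\exp(t_iX_i)\exp(\vartheta_iV_i),\qquad u_i,t_i\in\R,\quad\vartheta_i\in\R/2\pi\mathbb Z,\]
gives global coordinates on $G^n$. For $p\in P_\ell$, let $\iota_p(g)$ be the point reached from $p$ by following the corresponding vector fields on $P_\ell$, in this order and for these times. If $K\subset G^n$ is compact and $\rho(p)$ is small, then $\iota_p$ is defined on $K$, and $\rho\circ\iota_p\le C_K\rho(p)$ there.

\noindent{\bf Claim 2.} As $\rho(p)\to0$, the map $\iota_p$ becomes a local diffeomorphism on any given compact set, and the pullbacks of the basic fields converge smoothly on compact sets to the basic fields of $G^n$. The convergence is uniform in $\ell$ and $p$.

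\noindent\emph{Proof of Claim 2.}
A partial derivative of $\iota_p$ is one of the fields $H_i,X_i,V_i$, pushed forward by the subsequent flows. Its components in the basic fields are thus obtained by solving a succession of linear differential equations whose coefficients are given by the structure functions. The same equations, with the structure constants in their place, describe the coordinate fields of $G^n$. By part (2) of Lemma \ref{frames}, the structure functions converge to these constants with all their derivatives. The claim follows from continuous dependence on the coefficients and induction on the number of derivatives.
\hfill$\blacksquare$

Choose compactly supported continuous functions $\chi_\ell:G^n\to[0,1]$ which equal one on an exhausting sequence of compact sets. Let their supports grow so slowly that, for large $\ell$, the map $\iota_p$ is defined on the support of $\chi_\ell$ whenever $\rho(p)\le2\varepsilon_\ell$. For such $p\in P_\ell$ put
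\[F_p=\frac{\chi_\ell}{c(p)}\,(b_{ij},c_{ij},k_{ij})_{i\ne j}\circ\iota_p .\]
This depends continuously on $p$ as an element of the space $\mathcal E$ of families of continuous functions on $G^n$. We equip $\mathcal E$ with a metric for locally uniform convergence.

Let $p_\ell\in P_\ell$ be any sequence with $\rho(p_\ell)\le2\varepsilon_\ell$. By Claim 2 and the bounds (F1) on $P_\ell$, every subsequence of $(F_{p_\ell})$ has a further subsequence which converges smoothly on compact sets. The limit satisfies (F1). It satisfies (F2) and (F3) by parts (3) and (4) of Lemma \ref{frames}, since on a compact set $K$ the normalized error in (4) is at most $C_K\rho(p_\ell)^2/c(p_\ell)$, which tends to zero by Lemma \ref{control}. So the limit belongs to $\mathcal F$.

Let $\nu_\ell$ be the image of $\mu_\ell$ under $p\mapsto F_p$. By the preceding paragraph, the union of $\mathcal F$ and the compact supports of the $\nu_\ell$ is compact in $\mathcal E$, and a subsequence of $(\nu_\ell)$ converges weakly to a probability measure $\nu$ on $\mathcal F$.

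Let $Z$ be a basic field with flow $\phi_t$, and let $|t|\le t_0$. The point $\iota_{\phi_t(p)}(h)$ is reached from $p$ by following first $Z$ and then the fields in the decomposition of $h$. By Claim 2 it equals $\iota_p(h')$, where $h'\to\exp(tZ)h$ as $\rho(p)\to0$, locally uniformly in $h$. Hence the distance in $\mathcal E$ between $F_{\phi_t(p)}$ and $F_p\cdot\exp(tZ)$ tends to zero, uniformly for $\rho(p)\le\varepsilon_\ell$. Together with Claim 1, this shows that $\nu$ is invariant under $\exp(tZ)$. These elements generate $G^n$, which contradicts Theorem \ref{liouville}.
\end{proof}

Iterating Theorem \ref{decay} gives $\vol\{\rho\le2^{-m}\varepsilon_0\}\le(1-\theta)^m\vol(M)$ for all $m\ge0$. This is the estimate \eqref{tail}, with $\gamma=-\log_2(1-\theta)$.

\begin{proof}[Proof of the main theorem]
Rescale the metric so that $\Ric\,g=-g$, and assume that $M$ is not covered by the polydisc. By Theorem \ref{decay}, the set $\{\rho>\varepsilon_0/2\}$ has volume at least $\theta\,\vol(M)$. By Proposition \ref{pointwise} and the compactness of $\mathcal C$, there is $\beta=\beta(n)>0$ such that $n-|Q|^2\ge\beta$ for all $Q\in\mathcal C$ with $\rho(Q)\ge\varepsilon_0/2$. As the integrand in \eqref{eta} is nonnegative everywhere, we conclude that
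\[\eta(M)\ge\frac{\theta\beta}{n(n-1)}=:\delta(n).\qedhere\]
\end{proof}

\emph{Surfaces.}
For $n=2$, the signature $\sigma$ and the Euler characteristic $\chi$ satisfy $3\sigma=c_1^2-2c_2$ and $\chi=c_2$. Since $c_1^2\ge2c_2$, the theorem gives $\sigma\ge\frac23\delta(2)\,\chi$ unless $M$ is a quotient of the bidisc.

\emph{No gap at the ball.}
We finally justify the statement in the introduction about the examples of \cite{GH25}. For all large $L$, that article provides a compact ball quotient $M$, a smooth totally geodesic divisor $\Sigma\subset M$ of normal injectivity radius at least $L$, and a finite cover $f:N\to M$, ramified to order two over $\Sigma$ and unramified elsewhere, such that the K\"ahler--Einstein metric of $N$ has negative sectional curvature. Put $h=c_1(K_M)/(n+1)$. Then $\Sigma|_\Sigma=-h|_\Sigma$, and
\[c_1(K_N)=f^*\big((n+1)h+\tfrac12\Sigma\big),\qquad (c_1^2-2c_2)(N)=f^*\big((n+1)h^2-\tfrac34\Sigma^2\big).\]
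With $s=\Sigma\cdot h^{n-1}/h^n$, this yields
\[\frac1{n+1}-\eta(N)=\frac{n\,(n+\frac12)^{n-2}\,s}{4(n+1)\big((1+s)(n+1)^n-s\,(n+\frac12)^n\big)} .\]
The number $s>0$ is a fixed multiple of $\vol(\Sigma)/\vol(M)$, so it tends to zero as $L\to\infty$. Thus the values of $\eta$ on negatively curved K\"ahler--Einstein manifolds accumulate at the upper end of the interval $[0,\frac1{n+1}]$, while by the main theorem they stay away from its lower end.

\end{document}
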